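\documentclass[aps,pre,twocolumn,amssymb,amsmath]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\ec}{\epsilon_{\rm cool}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{A complete fluctuation hierarchy for absorption refrigerators
arbitrarily far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In linear response, the relative variances of the heat currents of an absorption refrigerator decrease from the cold to the hot to the work terminal. At finite bias this ordering can fail. We show that it becomes exact at any three temperatures when each variance is replaced by an effective dispersion, which is fixed by the statistics of the same terminal and agrees with the usual dispersion in linear response. The only physical input is the fluctuation theorem. The hierarchy follows from a chain of three sharper inequalities, and this chain is complete: all values that obey it are approached by Markov refrigerators. It orders three bounds on the cooling power and three on the cooling efficiency, all attained under tight coupling at any bias. We also prove that the probabilities of heat flowing the wrong way are ordered at every finite time, and we give an explicit finite-bias condition under which the ordinary variances stay ordered. Weak- and strong-coupling models are treated analytically.
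\end{abstract}
\maketitle

{\it Introduction.--} An absorption refrigerator (AR) moves heat from a cold ($c$) bath to a hot ($h$) bath and pays for this with heat from a still hotter work ($w$) bath. It needs no external control, which has made it a standard model of a small thermal machine \cite{Kosloff}. It has been built with trapped ions \cite{ions}.

The currents of so small a device are noisy. The thermodynamic uncertainty relation (TUR) \cite{Barato,Gingrich} bounds the noise of each current from below and thereby limits power and efficiency \cite{Pietzonka}. It does not compare one terminal with another. Such comparisons are known in linear response. Saryal {\it et al.} showed that the output of a machine has a larger relative variance than its input \cite{Saryal}. Mohanta, Saryal and Agarwalla proved that the relative variances of an AR decrease in the order $c,h,w$ \cite{Mohanta}. A version with broken time-reversal symmetry followed, again in linear response \cite{broken}. Beyond that regime, Gerry, Kalantar and Segal gave partial proofs and numerical support for ensembles of three-level ARs \cite{Gerry}. Shiraishi, Vu and Saito then ruled out a general extension: rare large jumps can make one variance diverge while the means and the other variance stay bounded \cite{SVS}. They suggested that higher cumulants might restore an upper bound on fluctuations, and left this problem open.

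In this Letter we restore the hierarchy at arbitrary bias and show that our version of it is optimal. We measure noise by the effective affinity, which involves all cumulants of a single current. Raghu and Neri studied this quantity for general currents of Markov processes and used it to bound the dissipation, one current at a time \cite{Raghu1,Raghu2}. Our contribution is the complete set of relations between the three terminals. It contains the hierarchy of Ref.~\cite{Mohanta} as its linear-response limit. We add an exact finite-time hierarchy and a finite-bias result for the variances themselves.

We first fix the setting, prove the hierarchy and list its consequences. We then turn to finite times and to variances. Two examples follow, one at weak and one at strong coupling. Longer calculations are in the appendices.

{\it Refrigerator setup and the hierarchy.--} Let $\beta_c>\beta_h>\beta_w$ be the inverse temperatures ($k_B=1$), and put $A_c=\beta_c-\beta_h$ and $A_w=\beta_h-\beta_w$. Let $Q_c$ and $Q_w$ be the heat drawn from the cold and work baths up to time $t$. The heat delivered to the hot bath is $Q_h=Q_c+Q_w$, where energy stored in the working fluid is counted with that bath. The entropy production and its mean rate are
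\be
S=A_wQ_w-A_cQ_c,\qquad \sigma=A_wj_w-A_cj_c ,
\ee
where $j_\alpha$ is the mean rate of $Q_\alpha$. The machine is a refrigerator when $j_c>0$ and $\sigma>0$. All three $j_\alpha$ are then positive, and the efficiency $\ep=j_c/j_w$ lies below $\ec=A_w/A_c$.

We call any linear combination $Z$ of $Q_c$ and $Q_w$ a current, and write $j(Z)$ for its mean rate. Define
\be
g(Z)=\lim_{t\to\infty}\frac1t\ln\la e^{-Z}\ra\in(-\infty,\infty].
\ee
We assume that this limit exists and is differentiable at $Z=0$, with derivative $-j$. By H\"older's inequality $g$ is convex. Our one physical assumption is the steady-state fluctuation theorem,
\be
g(Z)=g(S-Z).
\label{FT}
\ee
It expresses microreversibility and is not restricted to weak coupling or to classical dynamics \cite{Andrieux}.

These assumptions hold in particular for every {\it Markov AR} \cite{Lebowitz}. By this we mean an irreducible jump process with finitely many states and types of jump. A jump $e$ draws heats $q_{c,e}$ and $q_{w,e}$ and changes the energy of the fluid by $\Delta E_e$. Its reverse $\bar e$ undoes all three, and the rates satisfy
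\be
\ln(k_e/k_{\bar e})=-\beta_h\Delta E_e+A_wq_{w,e}-A_cq_{c,e}.
\label{LDB}
\ee
Several baths may take part in one jump, and a jump may end in the state where it began.

We recall what is known. Let $D(Z)=\lim_{t\to\infty}{\rm Var}(Z)/2t$ be the dispersion, and $D_\alpha=D(Q_\alpha)$. For a Markov AR the TUR states that $\sigma D(Z)\ge j(Z)^2$ for every current \cite{Gingrich}. It gives the power bounds $j_c\le{\cal P}_\alpha\equiv j_c\sigma D_\alpha/j_\alpha^2$. The main result of Ref.~\cite{Mohanta} is that in linear response
\be
\frac{D_c}{j_c^2}\ge\frac{D_h}{j_h^2}\ge\frac{D_w}{j_w^2},
\label{old}
\ee
so that ${\cal P}_w\le{\cal P}_h\le{\cal P}_c$.

For a current with $j(Z)>0$, the effective affinity is
\be
a(Z)=\sup\{b\ge0:\ g(bZ)\le0\}.
\ee
It is positive because $g(bZ)$ has negative slope at $b=0$. For a Markov AR, $a_\alpha=a(Q_\alpha)$ is the decay constant in $\ell$ of the probability that $Q_\alpha$ ever falls to $-\ell$ \cite{Raghu1}. It can thus be measured at terminal $\alpha$ alone. We define the effective dispersion and its excess over the TUR value by
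\be
D^*_\alpha=\frac{j_\alpha}{a_\alpha},\qquad
u_\alpha=\frac{\sigma D_\alpha^*}{j_\alpha^2}-1 .
\ee
For Gaussian statistics $g(bQ_\alpha)=-bj_\alpha+b^2D_\alpha$, so $D^*_\alpha=D_\alpha$. We also need three numbers, $0<m_w<m_h<m_c$, given by
\be
m_w=\frac{\ep}{\ec},\qquad m_h=\frac{\ep+m_w}{1+\ep},\qquad m_c=1 .
\ee

Our first result has two parts. {\it Every refrigerator that obeys Eq.~(\ref{FT}) satisfies, at any temperatures,}
\be
0\le\frac{u_w}{m_w}\le\frac{u_h-u_w}{m_h-m_w}\le\frac{u_c-u_h}{m_c-m_h}.
\label{chain}
\ee
{\it Conversely, fix the temperatures and mean currents with $j_c,\sigma>0$, and take any triple $(u_w,u_h,u_c)$ that obeys Eq.~(\ref{chain}). Then there is a sequence of Markov ARs at these temperatures whose mean currents and $u_\alpha$ converge to the given values.}

Since $u_h/m_h$ and $u_c/m_c$ are weighted averages of the first two and of all three ratios in Eq.~(\ref{chain}),
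\be
0\le u_w/m_w\le u_h/m_h\le u_c/m_c .
\label{ratio}
\ee
In particular,
\be
\frac{D^*_c}{j_c^2}\ge\frac{D^*_h}{j_h^2}\ge\frac{D^*_w}{j_w^2}\ge\frac1\sigma .
\label{new}
\ee
The last inequality is the dissipation bound of Ref.~\cite{Raghu1}. The other two are the hierarchy (\ref{old}) with the restriction to linear response removed.

We prove Eq.~(\ref{chain}) in three steps. First, the convex function $g$ lies above its tangent plane at the origin, so $g(Z)\ge-j(Z)$. Applying this to $S-Z$ and using Eq.~(\ref{FT}) gives
\be
g(Z)\ge j(Z)-\sigma .
\label{tangent}
\ee
Hence $a(Z)j(Z)\le\sigma$ for every current with positive mean. Since $g(S)=g(0)=0$, we also get $a(S)=1$.

Second, take two currents $Z,Z'$ with positive means, and numbers $0<b<a(Z)$ and $0<b'<a(Z')$. The convex set $\{g\le0\}$ contains $bZ$ and $b'Z'$. It therefore contains their convex combination $\frac{bb'}{b+b'}(Z+Z')$. Letting $b$ and $b'$ increase to their limits, we find
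\be
\frac1{a(Z+Z')}\le\frac1{a(Z)}+\frac1{a(Z')} .
\label{sub}
\ee
This is the familiar subadditivity of the Aumann--Serrano index of riskiness \cite{Aumann}, here applied to $1/a$. Since also $1/a(bZ)=b/a(Z)$ for $b>0$, the function $1/a$ is convex.

Third, consider the line of currents with unit mean,
\be
Z_m=(1-m)\frac S\sigma+m\frac{Q_c}{j_c},\qquad 0\le m\le1 .
\ee
The identities $A_wQ_w=S+A_cQ_c$ and $Q_h=Q_c+Q_w$ show that
\be
Q_\alpha/j_\alpha=Z_{m_\alpha},\qquad\alpha=w,h,c .
\ee
Put $u(m)=\sigma/a(Z_m)-1$, so that $u_\alpha=u(m_\alpha)$. By the first step, $u\ge0$ and $u(0)=0$. By the second step, $u$ is convex. The slopes of its chords between $0,m_w,m_h,m_c$ are therefore nonnegative and nondecreasing. This is Eq.~(\ref{chain}). The converse is proved in Appendix D.

The result has the following consequences.

(i) {\it Cooling power.} Let ${\cal P}^*_\alpha=j_c(1+u_\alpha)$ be the bound ${\cal P}_\alpha$ with $D_\alpha^*$ in place of $D_\alpha$. At any bias,
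\begin{gather}
j_c\le{\cal P}^*_w\le{\cal P}^*_h\le{\cal P}^*_c,\nonumber\\
{\cal P}^*_w-j_c\le\frac{\ep}{\ec}\,({\cal P}^*_c-j_c).
\label{power}
\end{gather}
The work terminal thus reduces the error of the cold-terminal estimate at least by the factor $\ep/\ec$. By the converse, no smaller factor holds in general.

(ii) {\it Cooling efficiency.} Appendix A shows that
\be
\ep\le{\cal E}_w\le{\cal E}_h\le{\cal E}_c<\ec ,
\label{eff}
\ee
where
\begin{gather}
{\cal E}_w=\frac{A_w-a_w}{A_c},\qquad
{\cal E}_h=\frac{A_w-a_h}{A_c+a_h},\nonumber\\
{\cal E}_c=\frac{A_w}{A_c+a_c}.
\label{E}
\end{gather}
Each bound is the Carnot expression $\ec$ with one inverse temperature shifted: to $\beta_w+a_w$, $\beta_h-a_h$ or $\beta_c+a_c$. Under tight coupling, meaning that $Q_c-\ep Q_w$ stays bounded, $g(bZ_m)$ does not depend on $m$. All $u_\alpha$ then vanish, and the bounds ${\cal P}_\alpha^*$ and ${\cal E}_\alpha$ are attained at any bias. If $g$ is finite and strictly convex, every inequality in Eq.~(\ref{chain}) is strict (Appendix B).

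(iii) {\it Linear response.} Near equilibrium $D^*_\alpha\to D_\alpha$, and Eq.~(\ref{new}) becomes Eq.~(\ref{old}). In this limit (Appendix B)
\be
u_\alpha=m_\alpha^2u_c,\qquad {\cal E}_w{\cal E}_c=D_c/D_w .
\label{LR}
\ee
The efficiency bound $\sqrt{D_c/D_w}$ of Ref.~\cite{Mohanta} is therefore the limit of $\sqrt{{\cal E}_w{\cal E}_c}$, which lies between $\ep$ and $\ec$ at any bias. It is never tighter than ${\cal E}_w$. The more literal analogue $\sqrt{D_c^*/D_w^*}$ also bounds $\ep$, but it can exceed $\ec$, because Eq.~(\ref{chain}) sets no upper limit on $u_c$.

(iv) {\it Magnetic fields.} Let a tilde mark the machine with reversed field, so that Eq.~(\ref{FT}) becomes $g(Z)=\tilde g(S-Z)$. Suppose that both machines are refrigerators. Then Eq.~(\ref{tangent}) reads $g(Z)\ge\tilde j(Z)-\tilde\sigma$, while Eq.~(\ref{sub}) is unchanged. The same proof gives Eq.~(\ref{chain}) with the $a_\alpha$ of the original machine and the mean currents of the reversed one. In particular,
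\be
a_c\tilde j_c\le a_h\tilde j_h\le a_w\tilde j_w\le\tilde\sigma .
\ee
This is a finite-bias counterpart of the result of Ref.~\cite{broken}.

(v) {\it Large deviations.} Let $I_\alpha(x)=\sup_b[-bx-g(bQ_\alpha)]$, which for a Markov AR is the rate function of $Q_\alpha/t$. Reference~\cite{Raghu2} refines the bound $a_\alpha j_\alpha\le\sigma$ to $I_\alpha(-j_\alpha)\le\sigma$. These refined bounds are ordered too:
\be
I_c(-j_c)\le I_h(-j_h)\le I_w(-j_w)\le\sigma .
\ee
Indeed, $I_\alpha(-j_\alpha)$ is the supremum of the concave function $j-g$ on the ray $\{bZ_{m_\alpha}:b\ge0\}$; negative $b$ do not contribute because $g\ge-j$. By Eq.~(\ref{tangent}), $j-g$ takes its global maximum $\sigma$ at $S$. It therefore does not decrease along the segment from $bZ_m$ to $S$, and for $b>0$ this segment crosses every ray with $0\le m'<m$. The same argument for $-g$, which is maximal at $S/2$, gives $I_c(0)\le I_h(0)\le I_w(0)$. This last ordering can also be read off from the efficiency rate function of Verley {\it et al.} \cite{Verley}, who used the same convex geometry.

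{\it Hierarchy at finite time.--} Suppose that at some time $t$ the joint distribution of the heats obeys
\be
P(Q_c,Q_w)=e^{S}P(-Q_c,-Q_w).
\label{DFT}
\ee
By Eq.~(\ref{LDB}), this holds at all times for a Markov AR whose fluid starts in the Gibbs state at $\beta_h$. Let
$p_\alpha={\rm Prob}(Q_\alpha<0)+\frac12{\rm Prob}(Q_\alpha=0)$
be the probability of a wrong-way flow, with ties split evenly, and define $p_S$ in the same way. Our second result is that {\it Eq.~(\ref{DFT}) alone implies}
\be
p_c\ge p_h\ge p_w\ge p_S .
\label{finite}
\ee
No condition on the mean currents is needed. For Gaussian heats with positive means, $p_\alpha$ increases with the relative variance, so Eq.~(\ref{finite}) again reduces to Eq.~(\ref{old}).

For the proof, note that $Q_c$, $Q_h$ and $Q_w$ are positive multiples of $Q_c+\lambda S$ with $\lambda=0$, $1/(A_w+A_c)$ and $1/A_c$, respectively. For any bounded odd function $\varphi$ of the heats, Eq.~(\ref{DFT}) gives $\la\varphi\ra=-\la\varphi e^{-S}\ra$. Hence
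\be
\la\sgn(Q_c+\lambda S)\ra=\tfrac12\big\la\sgn(Q_c+\lambda S)\,(1-e^{-S})\big\ra .
\ee
The factor $1-e^{-S}$ has the sign of $S$. In every realization, the expression averaged on the right is therefore nondecreasing in $\lambda$ and at most $\sgn(S)(1-e^{-S})$. Since $\la\sgn Q_\alpha\ra=1-2p_\alpha$ and $\la\sgn S\ra=1-2p_S$, Eq.~(\ref{finite}) follows. Its last inequality is the known fact that the sign of $S$ is the best guess of the direction of time \cite{Jarzynski}.

{\it Variances at finite bias.--} By Ref.~\cite{SVS}, an extension of Eq.~(\ref{old}) itself needs further information about the machine. For a Markov AR three numbers suffice. Let $\pi$ be the stationary distribution. For a jump $e$ out of state $x$, define the flux $\phi_e=\pi_xk_e$, the net flux $J_e=\phi_e-\phi_{\bar e}$ and the force $f_e=\ln(\phi_e/\phi_{\bar e})$. The local entropy production rate is
\be
\sigma_x=\frac1{2\pi_x}\sum_{e\ {\rm from}\ x}J_ef_e ,
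\ee
and its stationary average is $\sigma$. Let $F=\max_e|f_e|$ and $\sigma_{\max}=\max_x\sigma_x$. Let $\tau$ be the inverse spectral gap of the symmetrized generator, with $\tau=0$ if there is only one state. Put
\be
\Lambda=\frac F2\coth\frac F2\,\big(1+\tau\sigma_{\max}\big),\qquad
v_\alpha=\frac{\sigma D_\alpha}{j_\alpha^2}-1 .
\ee
Our third result is that {\it for any two terminals with $\rho=m_\alpha/m_\gamma<1$,}
\be
\big|\sqrt{v_\alpha}-\rho\sqrt{v_\gamma}\big|\le(1-\rho)\sqrt{\Lambda-1}.
\label{var}
\ee
{\it In particular, Eq.~(\ref{old}) holds at any bias at which $\sigma D_w/j_w^2\ge\Lambda$.}

By the TUR, the quadratic form $U(Z)=\sigma D(Z)-j(Z)^2$ is nonnegative, so $\sqrt U$ obeys the triangle inequality. We have $v_\alpha=U(Z_{m_\alpha})$ and $Z_{m_\alpha}=\rho Z_{m_\gamma}+(1-\rho)Z_0$. Appendix C proves that $D(S)\le\Lambda\sigma$, that is, $U(Z_0)\le\Lambda-1$. Equation~(\ref{var}) follows. If $v_\alpha\ge\Lambda-1$, it gives $\sqrt{v_\alpha}\le\rho\sqrt{v_\gamma}+(1-\rho)\sqrt{v_\alpha}$, so $v_\alpha\le v_\gamma$. Applying this to $(w,h)$ and then to $(h,c)$ proves the last claim.

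For a fixed model, $\Lambda-1$ is of second order in the bias, while $v_w$ has a positive limit unless the Onsager matrix is singular. The condition therefore covers an explicit finite neighborhood of equilibrium. We do not claim that $\Lambda$ is the best constant.

{\it Example 1.-- Three-level refrigerators at weak (additive) coupling:} Consider three levels whose transitions $\omega_c$, $\omega_w$ and $\omega_h=\omega_c+\omega_w$ each couple to one bath. One cycle produces the entropy $s=A_w\omega_w-A_c\omega_c>0$. The coupling is tight, so $a_\alpha=s/\omega_\alpha$ and ${\cal E}_\alpha=\ep=\omega_c/\omega_w$ at all temperatures.

If a current $Z$ grows by $z$ per cycle, the characteristic equation of the tilted rate matrix for $g=g(Z)$ is
\be
g^3+c_1g^2+c_2g=\Pi_+(e^{-z}-1)+\Pi_-(e^{z}-1).
\ee
Here $\Pi_+$ and $\Pi_-=e^{-s}\Pi_+$ are the products of the forward and backward rates, $c_1$ is the sum of all six rates, and $c_2$ is the total weight of the rooted spanning trees. Expanding $g=-nz+Vz^2/2+\dots$ gives the mean and variance rates of the cycle count:
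\be
n=\frac{\Pi_+-\Pi_-}{c_2},\qquad \frac Vn=\coth\frac s2-\frac{2c_1n}{c_2}.
\ee
The last term is nonzero, but it tends to zero when one of the three couplings does. Two machines with the same levels can thus have different values of $V/n$.

Run two such machines in parallel. Then raise $\omega_c$ of the first by a small amount $x$, keeping $\omega_h$ fixed. Put $\mu=V_1/(V_1+V_2)$ and $\nu=n_1/(n_1+n_2)$, so that $\mu\ne\nu$. Adding the means and variances of the two machines gives
\begin{align}
\frac{D_c/j_c^2}{D_h/j_h^2}&=1+\frac{2(\mu-\nu)x}{\omega_c}+O(x^2),\nonumber\\
\frac{D_w/j_w^2}{D_h/j_h^2}&=1-\frac{2(\mu-\nu)x}{\omega_w}+O(x^2).
\end{align}
For small $x$ with $(\mu-\nu)x<0$, both inequalities in Eq.~(\ref{old}) are reversed, although both machines cool. This works at any three distinct temperatures. The bound $\ep^2\le D_c/D_w$ for such ensembles, which the simulations of Ref.~\cite{Gerry} supported, is therefore not generally valid. Equation~(\ref{new}) holds for the same pair.

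{\it Example 2.-- Qubit refrigerators at strong (multiplicative) coupling:} Take the qubit of Ref.~\cite{Mu} at zero level splitting. Let the bath spectra admit only one pair of heats $(q_c,q_w)$ and its reverse. The heats then arrive in two Poisson streams, with rates $ke^{\pm s/2}$ and $s=A_wq_w-A_cq_c$. We call this a channel. If $\ell(Z)$ is the increment of $Z$ in a forward jump, then $s=\ell(S)$ and
\begin{align}
g(Z)&=2k\big[\cosh\big(\ell(Z)-s/2\big)-\cosh(s/2)\big],\nonumber\\
j(Z)&=2k\,\ell(Z)\sinh(s/2).
\label{channel}
\end{align}
Independent channels in parallel form a Markov AR, and their contributions to $g$ add.

A single cooling channel is tightly coupled. Add to it a leak from the work bath to the hot bath, with $(q_c,q_w)=(0,\Omega)$ and forward rate $\Omega^{-3/2}$. This is the spike process of Ref.~\cite{SVS}. As $\Omega\to\infty$ the mean heat current of the leak vanishes, but it adds at least $\Omega^{1/2}/2$ to $D_w$ and $D_h$. The variances end up in reverse order, and ${\cal P}_w$ and ${\cal P}_h$ diverge. The leak does not affect $Q_c$ and its effect on $\sigma$ vanishes, so $u_c\to0$. Equation~(\ref{ratio}) then forces $u_w,u_h\to0$, and all bounds ${\cal P}^*_\alpha$ and ${\cal E}_\alpha$ become exact. Rare channels can also raise the $u_\alpha$. Appendix D shows that two of them suffice to approach every triple allowed by Eq.~(\ref{chain}).

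{\it Summary.} We have shown that the cold--hot--work hierarchy of an absorption refrigerator holds arbitrarily far from equilibrium when noise is measured by effective affinities. The chain (\ref{chain}) describes the possible values completely, up to taking limits. It orders the resulting bounds on cooling power and efficiency, and the work terminal always gives the best one. The same ordering holds for wrong-way probabilities at finite time. It holds for ordinary variances under an explicit condition, and two three-level machines already violate it when no condition is imposed. A practical limitation is that effective affinities depend on events against the mean flow, which become hard to sample at large bias.

\section*{Appendix A: Ordering of the efficiency bounds}
Let $T(x)=x/(A_w-A_cx)$, which is increasing for $x<\ec$. We have $T(\ep)=j_c/\sigma$. Since $a_\alpha>0$, each ${\cal E}_\alpha$ in Eq.~(\ref{E}) is below $\ec$, and
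\begin{gather}
T({\cal E}_c)=\frac1{a_c},\qquad
T({\cal E}_w)=\frac{A_w-a_w}{A_ca_w},\nonumber\\
T({\cal E}_h)=\frac{A_w-a_h}{(A_w+A_c)a_h}.\tag{A1}
\end{gather}
Now use $u_\alpha=\sigma/(a_\alpha j_\alpha)-1$ together with $m_w=A_cj_c/(A_wj_w)$ and $m_h=(A_w+A_c)j_c/(A_wj_h)$. In all three cases,
\be
T({\cal E}_\alpha)=\frac{j_c}\sigma\Big(1+\frac{u_\alpha}{m_\alpha}\Big).\tag{A2}
\ee
Equation~(\ref{eff}) is thus equivalent to Eq.~(\ref{ratio}).

\section*{Appendix B: Strictness and the linear-response limit}
Let $g$ be finite and strictly convex. It then vanishes at each point $a(Z_m)Z_m$. If $u_w=0$, two distinct such points, $S$ and $\sigma Z_{m_w}$, have mean $\sigma$. Their midpoint has $g<0$, which contradicts Eq.~(\ref{tangent}). Equality of two successive slopes in Eq.~(\ref{chain}) means that $1/a(Z_m)$ is affine across three values of $m$. Three distinct zeros of $g$ are then collinear, which again contradicts strict convexity.

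For a Markov AR, $g$ is analytic. Put $D_\alpha(b)=\frac12\partial_b^2g(bQ_\alpha)$, so that $D_\alpha(0)=D_\alpha$. Taylor's formula applied to $g(a_\alpha Q_\alpha)=0$ gives
\be
D^*_\alpha=\int_0^12(1-x)\,D_\alpha(xa_\alpha)\,dx .\tag{B1}
\ee
The effective dispersion is thus an average of ordinary dispersions in tilted ensembles. Now let $A_c,A_w\to0$ at fixed ratio, in a model whose rates depend smoothly on the temperatures and whose efficiency stays away from zero. Then $a_\alpha\le\sigma/j_\alpha\to0$, and Eq.~(B1) gives $D_\alpha^*-D_\alpha\to0$.

In linear response, $g(Z)=-j(Z)+D(Z)$. Let $D(Z,Z')$ be the symmetric bilinear form of $D$. Equation~(\ref{FT}) then says that $j(Z)=D(Z,S)$. Write $Z_m=S/\sigma+mN$ with $N=Z_1-Z_0$. Since $D(N,S)=j(N)=0$, we get $u(m)=\sigma D(N)m^2$. Next, put $C=D(Q_c,Q_w)$. Then $j_w=A_wD_w-A_cC$ and $j_c=A_wC-A_cD_c$. With $a_\alpha=j_\alpha/D_\alpha$, Eq.~(\ref{E}) becomes ${\cal E}_w=C/D_w$ and ${\cal E}_c=D_c/C$. This proves Eq.~(\ref{LR}).

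\section*{Appendix C: Proof of $D(S)\le\Lambda\sigma$}
We split the variance into two nonnegative parts, in the spirit of Refs.~\cite{Dechant,Shiraishi}, and control the second part by a spectral gap, as in Ref.~\cite{Bakewell}. Sums over $e$ include both directions of each jump. Let $t_e=\phi_e+\phi_{\bar e}$, and let $\nabla_e\psi=\psi(y)-\psi(x)$ for a jump from $x$ to $y$. For increments with $d_{\bar e}=-d_e$, define
\be
\|d\|^2=\tfrac14\sum_et_ed_e^2=\tfrac12\sum_e\phi_ed_e^2 .\tag{C1}
\ee
By Eq.~(\ref{LDB}), the increments of $S$ differ from $f_e$ by a gradient. Gradients do not change long-time statistics. We may therefore use the increments $d=f+\nabla\chi$, with $\chi$ chosen to minimize $\|d\|$. Then $d$ is orthogonal to all gradients, which means that $\sum_{e\,{\rm from}\,x}t_ed_e=0$ for every $x$. Using $t_e=J_e\coth(f_e/2)$ for $f_e\neq0$, and $\sigma=\frac12\sum_eJ_ef_e$, we obtain
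\be
\|d\|^2\le\|f\|^2\le\sigma\,\frac F2\coth\frac F2 .\tag{C2}
\ee

Since $\phi_e=(t_e+J_e)/2$, the drift in state $x$ is
\be
B(x)=\sum_{e\ {\rm from}\ x}k_ed_e=\frac1{2\pi_x}\sum_{e\ {\rm from}\ x}J_ed_e ,\tag{C3}
\ee
and its stationary average is $\sigma$. We have $J_e^2/t_e=J_e\tanh(f_e/2)\le J_ef_e/2$. The Cauchy--Schwarz inequality therefore gives $\pi_xB(x)^2\le\frac14\sigma_x\sum_{e\,{\rm from}\,x}t_ed_e^2$. Summing over $x$,
\be
{\rm Var}_\pi B\le\sigma_{\max}\|d\|^2 .\tag{C4}
\ee

By irreducibility, the Poisson equation $\sum_{e\,{\rm from}\,x}k_e\nabla_e\psi=\sigma-B(x)$ has a solution $\psi$. The current with increments $d+\nabla\psi$ has drift $\sigma$ in every state. After subtracting $\sigma t$ it is a martingale, with variance rate $\sum_e\phi_e(d_e+\nabla_e\psi)^2$. Hence
\be
D(S)=\|d+\nabla\psi\|^2=\|d\|^2+\|\nabla\psi\|^2 .\tag{C5}
\ee
The last term is the Dirichlet form of $\psi$. By the Poisson equation it equals ${\rm Cov}_\pi(\psi,B)$. By the definition of the gap, ${\rm Var}_\pi\psi\le\tau\|\nabla\psi\|^2$. The Cauchy--Schwarz inequality then gives $\|\nabla\psi\|^2\le\tau\,{\rm Var}_\pi B$. Combining this with Eqs.~(C2), (C4) and (C5) proves the claim.

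\section*{Appendix D: Completeness of the hierarchy}
In this appendix $j$, $\sigma$, $m_\alpha$ and $Z_m$ refer to the prescribed mean currents. Adding $\delta\,m_\alpha^2$ to each $u_\alpha$, with $\delta>0$, makes all inequalities in Eq.~(\ref{chain}) strict. It is therefore enough to treat triples for which they are strict.

Let $\kappa_1m-b_1$ be the line through $(m_w,u_w)$ and $(m_h,u_h)$. Let $\kappa_2m-b_2$ be the line through $(m_h,u_h)$ and $(1,u_c)$. The strict inequalities give $0<\kappa_1<\kappa_2$ and $0<b_1<b_2$. The function
\be
\hat u(m)=\max\{0,\ \kappa_1m-b_1,\ \kappa_2m-b_2\}\tag{D1}
\ee
takes the prescribed value $u_\alpha$ at each $m_\alpha$.

We put three channels of the form (\ref{channel}) in parallel. Any linear functional $\ell$ defines a channel, with $q_c=\ell(Q_c)$ and $q_w=\ell(Q_w)$. The first channel has $\ell(Z)=j(Z)/\sigma$ and $k=\sigma/[2\sinh(1/2)]$. It carries exactly the prescribed mean currents. At $Z=y\sigma Z_m$, its contribution to $g$ is negative for $0<y<1$ and positive for $y>1$.

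The other two channels, $i=1,2$, depend on a large number $L$. They are defined by
\be
\ell_i(\sigma Z_m)=L(1+\kappa_im-b_i),\qquad k_i=e^{-L(1+b_i)/2}.\tag{D2}
\ee
Their entropy per jump is $s_i=\ell_i(S)=L(1-b_i)$. Because $|1-b_i|<1+b_i$, their mean currents vanish as $L\to\infty$, and so does $k_i\cosh(s_i/2)$. Their contribution to $g(y\sigma Z_m)$ is therefore
\begin{gather}
2e^{-L(1+b_i)/2}\cosh(L\xi_i)+o(1),\nonumber\\
\xi_i=y(1+\kappa_im-b_i)-(1-b_i)/2 .\tag{D3}
\end{gather}
The first term is positive. It tends to zero if $|\xi_i|<(1+b_i)/2$, and to infinity if $\xi_i>(1+b_i)/2$. For $0<y<1$ and $m\ge0$,
\be
\xi_i+(1+b_i)/2=y(1+\kappa_im)+b_i(1-y)>0 .\tag{D4}
\ee
Moreover, $\xi_i<(1+b_i)/2$ holds exactly when $y(1+\kappa_im-b_i)<1$.

If $0<y<1/[1+\hat u(m)]$, both extra contributions thus vanish in the limit, and the total $g(y\sigma Z_m)$ is negative for large $L$. If $y>1/[1+\hat u(m)]$, there are two cases. When $\hat u(m)>0$, one extra contribution diverges. When $\hat u(m)=0$, we have $y>1$ and the first channel contributes a fixed positive amount. In both cases the total is positive for large $L$. Hence
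\be
\lim_{L\to\infty}a(Z_m)=\frac{\sigma}{1+\hat u(m)} .\tag{D5}
\ee
Setting $m=m_\alpha$ gives $\sigma/(a_\alpha j_\alpha)-1\to u_\alpha$ for all three terminals. The mean currents also converge to their prescribed values, which proves the converse.

\end{document}
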